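\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\hq}{(h_0,h_1,h_2;q_0,q_1,q_2)}

\begin{document}

\title{A SHORT PROOF THAT 2-SYMMETRIC TRANSFORMATIONS\\
PRESERVE THE REPRESENTED 3-MANIFOLD%
\thanks{{\it 2020 Mathematics Subject Classification:} Primary 57M15;
Secondary 57K30, 05C10. {\it Keywords:} Crystallizations, Heegaard
diagrams, genus two.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orientable $3$-manifolds of genus two are encoded by ``admissible''
$6$-tuples of integers. Grasselli, Mulazzani and Nedela found a
transformation of these $6$-tuples and showed, by means of dipole moves,
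that it preserves admissibility and the encoded manifold. We give a short
proof of their theorem. The Heegaard diagram of a $6$-tuple is recorded by
four cyclic words, and the transformed $6$-tuple arises from a second way of
reading the same words. We also deduce their result that trap-free orbits of
genus two are infinite.
\end{abstract}

\section{Introduction}

Every closed orientable $3$-manifold of Heegaard genus at most two can be
described by six integers. Indeed, Casali and Grasselli \cite{CG} showed that
it has a crystallization $\G(f)$ built from an ``admissible'' $6$-tuple $f$.
Many $6$-tuples give the same manifold, so one looks for operations on
$6$-tuples which leave the manifold unchanged.

The {\it $2$-symmetric transformation\/} $f\mapsto f'$ of Grasselli,
Mulazzani and Nedela \cite{GMN} is such an operation; this is the main
theorem of their paper. It was later used to shorten the catalogue of genus
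two manifolds having a crystallization with at most $42$ vertices (see
\cite{KMN}, \cite{BCG}).

The proof in \cite{GMN}, which is the only one known to us, relies on dipole
moves \cite{FG}. It introduces gluing subgraphs, enlarges $\G(f)$ to an
auxiliary graph by inserting one of them, and cancels a different one. The
outcome is then identified with $\G(f')$ by following blocks and
distinguished vertices through several relabellings and drawings.

Here no move is performed and no intermediate graph is needed: we show that
$f$ and $f'$ have {\it the same Heegaard diagram}. The diagram is described
by four words, which are found by rotating a single word (Lemma
\ref{words}). Reading them from other starting points, two forwards and two
backwards, gives the four words of $f'$ (Theorem \ref{main}). The four cases
in the definition of $f'$ are treated at once. Besides the fact from
\cite{CG} that admissible $6$-tuples give crystallizations, we use only the
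two general facts recalled in Section 2.

Several ingredients have precedents. The integers $L,p_1,p_2,r_1,r_2$ below
are those of \cite[Table 1]{GMN}, written in closed form. The diagram we use
was drawn by Cavicchioli \cite[Proposition 3.1]{Cv}, in four cases and for a
different purpose; Lemma \ref{words} is a uniform version of that
description. The possible shapes of genus two diagrams go back to Ochiai
\cite{Oc}, and Remark \ref{pants} points out a connection with formulas of
Penner \cite{Pe}. None of these results is assumed. Our contribution is the
computation with words and the symmetry that it displays.

\section{Preliminaries}

We work in the PL category, and all $3$-manifolds are closed, connected and
orientable. A {\it $4$-coloured graph\/} is a loopless multigraph whose edges
are coloured by $0,1,2,3$ so that each vertex meets exactly one edge of each
colour. An edge of colour $c$ is a {\it $c$-edge}, and a cycle whose edges
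have alternately the colours $c$ and $d$ is a {\it $\{c,d\}$-residue}. For
the representation of manifolds by coloured graphs, and in particular for
{\it crystallizations}, see \cite{FGG}.

We need the following two classical facts.

\begin{itemize}
\item[(A)] \cite{Ga} {\it Let $\G$ be a crystallization of a $3$-manifold
$M$, and let $F$ be the closed surface obtained by attaching a disc to each
$\{0,2\}$-, $\{1,2\}$-, $\{0,3\}$- and $\{1,3\}$-residue of $\G$. If any one
$\{0,1\}$-residue and any one $\{2,3\}$-residue are omitted, the remaining
$\{0,1\}$- and $\{2,3\}$-residues form a Heegaard diagram of $M$ on $F$.}

\item[(B)] \cite[Section 3.2]{GT} {\it Let two graphs, possibly with loops
and multiple edges, be $2$-cell embedded in closed oriented surfaces. An
isomorphism between them which preserves the cyclic order of the half-edges
at each vertex extends to a homeomorphism of the surfaces.}
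\end{itemize}

\section{From $6$-tuples to words}

Let $f=\hq$ be a $6$-tuple of integers such that, for all $i,j\in\Z_3$:
\begin{itemize}
\item[(I)] $h_i>0$ and $0\le q_i<h_{i-1}+h_i$;
\item[(II)] $h_i+q_j$ is odd.
\end{itemize}
These two conditions are equivalent to conditions (I)--(V) of \cite{GMN}. As
in that paper, an expression in the position of $q_i$ is always reduced
modulo $h_{i-1}+h_i$.

The $4$-coloured graph $\G(f)$ has vertices $(i,j)$, with $i\in\Z_3$ and $j$
taken modulo $h_{i-1}+h_i$. An edge of colour $j \bmod 2$ leads from $(i,j)$
to $(i,j+1)$; these edges form three oriented $\{0,1\}$-residues
$C_0,C_1,C_2$. Moreover, for $0\le j<h_i$,
\begin{equation}\label{edges}
\begin{aligned}
&\text{a $2$-edge joins $(i,j)$ to $(i+1,-1-j)$,}\\
&\text{a $3$-edge joins $(i,q_i+j)$ to $(i+1,q_{i+1}-1-j)$.}
\end{aligned}
\end{equation}
The $6$-tuple $f$ is {\it admissible\/} if, in addition,
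\begin{itemize}
\item[(III)] the number of $\{2,3\}$-residues of $\G(f)$ is three.
\end{itemize}
In that case $\G(f)$ is a crystallization of a $3$-manifold $M(f)$
\cite{CG}. In this section only (I) and (II) are assumed.

Regard $C_0,C_1,C_2$ as the oriented boundary of a sphere with three holes.
By (\ref{edges}), the $2$-edges can be drawn in it as three bands of parallel
segments. They cut it into quadrilaterals and two hexagons, which are bounded
by the $\{0,2\}$- and $\{1,2\}$-residues because the $h_i$ have equal parity.
Since the $q_i$ have equal parity too, the same holds for the $3$-edges in a
second copy. The two copies, glued along $C_0,C_1,C_2$, therefore form the
surface $F(f)$ constructed as in (A). We orient it so that the cyclic order
of the half-edges at every vertex $(i,j)$ is
\begin{equation}\label{rotation}
(\text{forwards along $C_i$},\ \ \text{colour }2,\ \
\text{backwards along $C_i$},\ \ \text{colour }3).
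\end{equation}

Now erase the edges of $C_0$. What remains is the union $D(f)\subset F(f)$ of
$C_1$, $C_2$ and all the $\{2,3\}$-residues. We view $D(f)$ as a graph whose
vertices are those of $C_1\cup C_2$, and call its edges outside $C_1\cup C_2$
{\it arcs}. Thus an arc is either a $2$- or $3$-edge between $C_1$ and $C_2$,
or the union of the $2$-edge and the $3$-edge at a vertex of $C_0$.

We use the arcs as letters. For $i\in\Z_3$ and $c=2,3$, go once around $C_i$
and write down at each vertex the arc containing its $c$-edge, starting at
$(i,0)$ if $c=2$ and at $(i,q_i)$ if $c=3$. Call the resulting word $W_i^c$.
The reverse of a word $W$ is denoted by $\ov W$.

Finally, with $x^+=\max\{x,0\}$, set
\begin{equation}\label{param}
\begin{gathered}
p_1=(q_0-h_2)^+,\quad r_2=(h_2-q_0)^+,\quad
p_2=(q_0-h_0)^+,\quad r_1=(h_0-q_0)^+,\\
L=q_0-p_1-p_2=\min\{q_0,\ h_0,\ h_2,\ h_0+h_2-q_0\}.
\end{gathered}
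\end{equation}
From $x^+(-x)^+=0$ and $x^+-(-x)^+=x$ we get
\begin{equation}\label{rel}
p_1r_2=p_2r_1=0,\qquad h_0=L+p_1+r_1,\qquad h_2=L+p_2+r_2.
\end{equation}

\begin{lemma}\label{words}
Let $f$ satisfy {\rm (I)} and {\rm (II)}, with $q_0\ne0$. The arcs can be
distributed, each occurring once, among words $A,A^*$ of length $h_1$, words
$B,B^*$ of length $L$, and possibly empty words $P_1,P_2,R_1,R_2$ of lengths
$p_1,p_2,r_1,r_2$, so that
\begin{equation}\label{four}
\begin{aligned}
W_1^2&=A\,R_1\,B\,P_1, &\qquad W_1^3&=A^*\,P_1\,B^*\,R_1,\\
W_2^2&=R_2\,B^*\,P_2\,\ov{A}, &\qquad W_2^3&=P_2\,B\,R_2\,\ov{A^*}.
\end{aligned}
\end{equation}
Moreover, $D(f)$ is $2$-cell embedded in $F(f)$.
\end{lemma}

\begin{proof}
Let $X_i$ and $Y_i$ consist of the first $h_i$ letters of $W_i^2$ and $W_i^3$
respectively. By (\ref{edges}),
\[
W_i^2=X_i\,\ov{X_{i-1}},\qquad W_i^3=Y_i\,\ov{Y_{i-1}}.
\]
Put $A=X_1$ and $A^*=Y_1$. Using (\ref{rel}), define the other six words by
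cutting
\[
X_2=R_2\,B^*\,P_2,\qquad \ov{X_0}=R_1\,B\,P_1 .
\]
The $2$-edge and the $3$-edge at a vertex of $C_0$ lie in the same arc, so
$W_0^3$ is $W_0^2$ with its first $q_0$ letters moved to the end.
Equivalently, $Y_2\ov{Y_0}$ is $X_2\ov{X_0}$ with its last $q_0=p_2+L+p_1$
letters moved to the front. By (\ref{rel}), one of $P_2,R_1$ is empty, and so
is one of $P_1,R_2$. Hence
\begin{align*}
X_2\,\ov{X_0}&=(R_2\,B^*\,R_1)(P_2\,B\,P_1),\\
Y_2\,\ov{Y_0}&=(P_2\,B\,P_1)(R_2\,B^*\,R_1)=(P_2\,B\,R_2)(P_1\,B^*\,R_1).
\end{align*}
Comparing lengths, $Y_2=P_2BR_2$ and $\ov{Y_0}=P_1B^*R_1$. This gives
(\ref{four}).

Cutting $F(f)$ along $C_1$ and $C_2$ leaves a sphere with four holes, one for
each word in (\ref{four}). Since $q_0\neq0$, we have $L>0$, so the arcs of
$A$, $B$ and $A^*$ connect all four holes. The boundary circles and the arcs
thus form a connected graph on a sphere, and all its faces are discs.
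\end{proof}

\section{The 2-symmetric transformation}

We can now prove the theorem of Grasselli, Mulazzani and Nedela. Its four
cases are exhaustive, because $q_0\ne h_0,h_2$ by (II).

\begin{theorem}[\cite{GMN}]\label{main}
Suppose that $f=\hq$ is admissible and $q_0\ne0$. Define
$f'=(h_0',h_1',h_2';q_0',q_1',q_2')$ by the table
{\small
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
 & q_0<h_0,h_2 & q_0>h_0,h_2 & h_0<q_0<h_2 & h_2<q_0<h_0\\ \hline
h_0' & h_0+h_1-q_0 & q_0+h_1-h_2 & h_1 & h_1+h_0-h_2\\
h_1' & q_0 & h_0+h_2-q_0 & h_0 & h_2\\
h_2' & h_2+h_1-q_0 & q_0+h_1-h_0 & h_1+h_2-h_0 & h_1\\
q_0' & h_0+h_1+h_2-2q_0 & h_1 & h_1+h_2-q_0 & h_1+h_0-q_0\\
q_1' & q_0+q_1+h_1 & q_0+q_1-h_2 & q_1 & 2q_0+q_1+h_1-h_2\\
q_2' & q_0+q_2+h_1 & q_0+q_2-h_0 & 2q_0+q_2+h_1-h_0 & q_2
\end{array}
\]}%
Then $f'$ is admissible and $M(f')$ is homeomorphic to $M(f)$.
\end{theorem}

\begin{proof}
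In every column $h_0'+h_1'=h_0+h_1$ and $h_1'+h_2'=h_1+h_2$. So $C_1$ and
$C_2$ keep their lengths, which are the moduli for $q_1'$ and $q_2'$.
Substituting (\ref{param}), we see that the table is the single formula
\begin{equation}\label{uniform}
f'=(h_1+p_1+r_1,\ L,\ h_1+p_2+r_2;\ \
h_1+r_1+r_2,\ q_1+p_1-r_1,\ q_2+p_2-r_2);
\end{equation}
the columns have $p_1=p_2=0$, $r_1=r_2=0$, $p_1=r_1=0$ and $p_2=r_2=0$
respectively. In particular $f'$ satisfies (I), and $q_0'\ne0$. Moreover,
$q_0'-h_2'=h_0-q_0$ and $q_0'-h_0'=h_2-q_0$, so the integers (\ref{param})
for $f'$ are given by
\begin{equation}\label{swap}
p_i'=r_i,\qquad r_i'=p_i,\qquad L'=h_1,\qquad\text{while}\quad h_1'=L .
\end{equation}
The $h_i'$ have equal parity, and $h_0'+q_0'$, $h_1'+q_1'$, $h_1'+q_2'$ are
congruent modulo $2$ to $h_2+q_0$, $h_0+q_1$, $h_2+q_2$. So $f'$ satisfies
(II), and Lemma \ref{words} applies to both $f$ and $f'$.

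Map the cycles $C_1,C_2$ of $D(f')$ onto those of $D(f)$ by the rotation and
the reflection
\[
\varphi(1,j)=(1,\ h_1+r_1+j),\qquad \varphi(2,j)=(2,\ q_2+p_2-1-j).
\]
Let $\varphi$ preserve the colours $2$ and $3$ of the half-edges at $C_1$,
and exchange them at $C_2$. The half-edges which spell
$W_1^2,W_1^3,W_2^2,W_2^3$ in $D(f')$ are then sent to half-edges of $D(f)$
which, by (\ref{four}), spell the following words:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c|l}
 & \text{starting vertex in }D(f) & \text{direction} & \text{colour}
 & \text{word read}\\ \hline
W_1^2 & \varphi(1,0)=(1,\,h_1+r_1) & \text{forwards} & 2
 & B\,P_1\,A\,R_1\\
W_1^3 & \varphi(1,q_1')=(1,\,q_1+h_1+p_1) & \text{forwards} & 3
 & B^*\,R_1\,A^*\,P_1\\
W_2^2 & \varphi(2,0)=(2,\,q_2+p_2-1) & \text{backwards} & 3
 & \ov{P_2}\,A^*\,\ov{R_2}\;\ov{B}\\
W_2^3 & \varphi(2,q_2')=(2,\,r_2-1) & \text{backwards} & 2
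 & \ov{R_2}\,A\,\ov{P_2}\;\ov{B^*}
\end{array}
\]
The last column is just (\ref{four}) after the substitution
\[
A\leftrightarrow B,\qquad A^*\leftrightarrow B^*,\qquad
P_1\leftrightarrow R_1,\qquad P_2\leftrightarrow\ov{R_2},
\]
which changes the lengths as in (\ref{swap}). By Lemma \ref{words}, these are
the four words of $f'$, up to the names of the letters. Hence two half-edges
are the ends of an arc of $D(f')$ exactly when their images are the ends of
an arc of $D(f)$. In other words, $\varphi$ is an isomorphism $D(f')\to D(f)$.

At $C_1$ the map $\varphi$ fixes the four entries of (\ref{rotation}), and at
$C_2$ it shifts them by two places. So it preserves all cyclic orders, and by
(B) it extends to a homeomorphism $F(f')\to F(f)$. This homeomorphism takes
$C_1$ to $C_1$, $C_2$ to $C_2$, and the union of the arcs to the union of the
arcs. The components of these unions are the $\{2,3\}$-residues. Therefore
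$f'$ satisfies (III), and by (A) the manifolds $M(f')$ and $M(f)$ have
homeomorphic Heegaard diagrams.
\end{proof}

\begin{remark}\label{pants}
The proof shows that the Heegaard splitting itself is preserved, up to
homeomorphism. Only the redundant meridian $C_0$ is replaced: the old one
crosses the arcs of $B,B^*$ and misses those of $A,A^*$, and the new one does
the opposite. Up to conventions and full twists, the pairs
$(h_{i-1}+h_i,\,q_i)$ are Dehn--Thurston coordinates of the
$\{2,3\}$-residues. Thus (\ref{uniform}) is a change of coordinates of the
kind computed in general by Penner \cite[Theorem 3]{Pe}.
\end{remark}

\section{Trap-free orbits}

Formula (\ref{uniform}) also gives quick access to the infinitude of orbits
proved in \cite{GMN}. The argument below is a condensed form of the one given
there.

For admissible $f$, set $\sigma(f)=f'$ if $q_0\ne0$ and $\sigma(f)=f$
otherwise. By (\ref{uniform}) and (\ref{swap}), $\sigma$ is an involution.
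The maps $\psi_1,\psi_2,\psi_3$ which send $f$ to
\[
(h_1,h_2,h_0;q_1,q_2,q_0),\qquad (h_2,h_1,h_0;q_0,q_2,q_1),\qquad
(h_0,h_1,h_2;-q_0,-q_1,-q_2)
\]
only renumber or reorient the cycles $C_i$, and they preserve admissibility
and $M(f)$ \cite[Proposition 16]{Ca}. Let
$H=\langle\psi_1,\psi_2,\psi_3\rangle$ and $G=\langle H,\sigma\rangle$.

An admissible $6$-tuple is a {\it trap\/} if its $H$-orbit contains a
$6$-tuple $(r,r,s;q_0,0,q_2)$, with $r\le s$, having the following property:
for $d=q_0+q_2$ and all $k\ge0$, both $q_0+kd$ and $q_2+kd$ lie in
$\{0,r+1,\ldots,s-1\}$ modulo $r+s$.

\begin{theorem}[\cite{GMN}]
If a $G$-orbit contains no trap and represents a manifold of Heegaard genus
two, then the graphs of its $6$-tuples have arbitrarily many vertices. In
particular, the orbit is infinite and gives infinitely many non-isomorphic
graphs.
\end{theorem}

\begin{proof}
The graph $\G(f)$ has $2(h_0+h_1+h_2)$ vertices. Suppose that $h_0+h_1+h_2$
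is bounded on the orbit, and let $E$ be the $H$-invariant set where it is
largest. Take any $f\in E$ with $h_0\le h_1\le h_2$. By (\ref{rel}) and
(\ref{uniform}), $\sigma$ adds $h_1-L$ to this sum when $q_0\neq0$. Applying
this to $\psi_1^i(f)$, we find
\begin{equation}\label{max}
h_{i+1}\le\min\{q_i,\ h_i,\ h_{i-1},\ h_i+h_{i-1}-q_i\}
\qquad\text{whenever } q_i\ne0 .
\end{equation}
If $q_1\neq0$, this gives $h_2\le q_1\le h_0+h_1-h_2\le h_2$, contrary to
(II). So $q_1=0$. If $q_0$ or $q_2$ were also zero, (\ref{edges}) would give
a $\{2,3\}$-residue of length two crossing $C_1$ exactly once. The Heegaard
splitting in (A) would then be stabilized, and $M(f)$ would have genus at
most one. Hence (\ref{max}) applies to $i=0,2$, and together with (II) it
yields
\[
f=(r,r,s;q_0,0,q_2),\qquad r<q_0<s,\quad r<q_2<s .
\]
On such $6$-tuples $\psi_1\psi_2$ exchanges $q_0$ and $q_2$. So the third
column in Theorem \ref{main} gives
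\[
\psi_1\psi_2\sigma(f)=(r,r,s;\,q_0+d,\,0,\,q_2-d),\qquad d=q_0+q_2 .
\]
This $6$-tuple again lies in $E$ and has the same $d$ modulo $r+s$.
Iterating, from $f$ and from $\psi_1\psi_2(f)$, we see that all $q_0+kd$ and
$q_2+kd$ lie strictly between $r$ and $s$ modulo $r+s$. Thus $f$ is a trap, a
contradiction.
\end{proof}

\end{document}
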